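\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\begin{document}
\title{On Composita of Kummer-Faithful Galois Extensions of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that over every number field $k$ there are two Kummer-faithful Galois extensions whose compositum is not Kummer-faithful. This answers a question left open by Ozeki--Taguchi and by Asayama. The failure is confined to torsion: over any finite compositum of such fields, the divisible points of semi-abelian varieties have finite order. When $k$ has no CM subfield, we also determine, in terms of the Galois group alone, the extensions whose compositum with every Kummer-faithful Galois extension of $k$ is Kummer-faithful.
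\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero. For a semi-abelian variety $A$ over $K$ put $A(K)_{\rm div}=\bigcap_{n\ge1}nA(K)$; this is the kernel of the Kummer map of $A$. Following Mochizuki \cite{Moc}, one calls $K$ \emph{Kummer-faithful} if $A(L)_{\rm div}=0$ for every finite extension $L$ of $K$ and every semi-abelian variety $A$ over $L$. These are the base fields over which the Kummer-theoretic reconstruction methods of anabelian geometry work, see \cite{Moc}, \cite{Hos}. Number fields are Kummer-faithful, and Ozeki and Taguchi \cite{OT} proved that many of their infinite Galois extensions are as well.

Can these examples be combined? Ozeki and Taguchi found two Kummer-faithful Galois extensions of a $p$-adic field whose compositum is not Kummer-faithful \cite[Example 3.7]{OT}. Asayama \cite{Asa} found such a pair of non-Galois extensions of a number field, and recorded the remaining case as open: \emph{is the compositum of two Kummer-faithful Galois extensions of a number field always Kummer-faithful?}

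We say that a profinite group $\Gamma$ has a \emph{central $\Z_p$-section} if some quotient of $\Gamma$ has a closed central subgroup isomorphic to $\Z_p$. This is weaker than having $\Z_p$ as a quotient, as the group $\prod_n\Z/p^n\Z$ shows. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a Kummer-faithful Galois extension of a number field $k$. If $k$ has no CM subfield, for instance if $k$ has a real place, then the following conditions are equivalent:
\begin{enumerate}
\item $KK'$ is Kummer-faithful for every Kummer-faithful Galois extension $K'$ of $k$;
\item $\Gal(K/k)$ has no central $\Z_p$-section for any prime $p$.
\end{enumerate}
The first condition implies the second over every number field. Over every number field with a CM subfield, the converse fails for some $K$.
\end{theorem}

The answer to the question is negative, even for finitely ramified $p$-adic Lie extensions.

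\begin{cor}\label{lie}
For every prime $p$ there are Kummer-faithful Galois extensions $K$ and $K'$ of $\Q$, unramified outside $\{5,p,\infty\}$, whose Galois groups are $p$-adic Lie groups of dimension three and whose compositum contains the cyclotomic $\Z_p$-extension of $\Q$. Hence, for every number field $k$, the fields $Kk$ and $K'k$ are Kummer-faithful Galois extensions of $k$ whose compositum is not Kummer-faithful. Over $\Q$, neither field in a counterexample can be a $p$-adic Lie extension of dimension less than three.
\end{cor}

Some familiar large fields are also counterexamples.

\begin{cor}\label{large}
The maximal abelian extension of any number field $k$ is the compositum of two Kummer-faithful Galois extensions of $k$. For every non-zero abelian variety $A$ over $\Q$, the field $\Q(A_{\rm tors})$ is the compositum of two Kummer-faithful Galois extensions of $\Q$.
\end{cor}

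In the positive direction we obtain:

\begin{cor}\label{safe}
Let $k$ be a number field with no CM subfield and let $K/k$ be Galois. Suppose that every Sylow subgroup of $\Gal(K/k)$ has finite exponent, or that $\Gal(K/k)$ is a $p$-adic Lie group with semisimple Lie algebra. Then $KK'$ is Kummer-faithful for every Kummer-faithful Galois extension $K'$ of $k$.
\end{cor}

For base fields with a CM subfield we do not have an exact replacement for the second condition of Theorem \ref{main}. We can, however, say over every number field how far a compositum may be from Kummer-faithful. By Corollary \ref{large}, all torsion points of an abelian variety can become divisible. No other point can:

\begin{theorem}\label{torsion}
Let $K_1,\dots,K_n$ be Kummer-faithful Galois extensions of a number field $k$, let $L$ be a finite extension of $K_1\cdots K_n$, and let $A$ be a semi-abelian variety over $L$. Then for every prime $p$ the group $\bigcap_m p^mA(L)$ is torsion. In particular, $A(L)_{\rm div}$ is torsion.
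\end{theorem}

Several ingredients have earlier sources. The reduction to torsion points in Lemma \ref{points} is due to Ozeki and Taguchi \cite{OT}. Torsion of abelian varieties in $\Z_p$-extensions, and the special role played there by complex multiplication, was studied by Wingberg \cite{Wing}. Lemma \ref{cocycle} is a variant of Sah's lemma \cite{Sah}, whose use in Kummer theory is classical, see \cite{Rib}. The decomposition of the abelianized Galois group used for Corollary \ref{large} is familiar from \cite{Kub} and \cite{AS}. For the Northcott property, failure of stability under composita was shown by Widmer \cite{Wid}, using non-Galois fields.

Section 2 deduces both theorems from six lemmas. These are proved in Section 3, and the corollaries in Section 4.

\section{Outline of the Proof}

From now on all fields lie in a fixed algebraic closure $\Qbar$, and $k$ is a number field. We write $G_K$ for the absolute Galois group of $K$ and $V_p(A)$ for the rational $p$-adic Tate module of $A$. Homomorphisms and cocycles are continuous. We fix a surjection $\theta_p\colon G_k\to\Z_p$ which cuts out the cyclotomic $\Z_p$-extension of $k$. A field containing this extension is not Kummer-faithful, because a finite extension of it contains $\mu_{p^\infty}$.

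For Galois extensions, Kummer-faithfulness is a property of Tate modules.

\begin{lem}\label{points}
A Galois extension $K/k$ fails to be Kummer-faithful if and only if
$$V_p(A)^{G_{Kk'}}\ne0$$
for some prime $p$, some finite Galois extension $k'/k$ and some $A$ over $k'$ which is either $\Gm$ or an abelian variety.
\end{lem}
\begin{proof} This is done in \S\ref{s:points}. \end{proof}

Taking determinants brings the obstruction down to the base field.

\begin{lem}\label{det}
If a Galois extension $K/k$ is not Kummer-faithful, then for some $p$ it contains a $\Z_p$-extension of $k$. If moreover $k$ has no CM subfield, then for some $p$ it contains the cyclotomic $\Z_p$-extension of $k$.
\end{lem}
\begin{proof} This is done in \S\ref{s:det}. \end{proof}

So we have to understand how a compositum can contain the cyclotomic $\Z_p$-extension when neither factor does. This forces a central section to exist.

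\begin{lem}\label{section}
Let $K$ and $K'$ be Galois over $k$. If $\theta_p$ vanishes on $G_{KK'}$ but not on $G_{K'}$, then $\Gal(K/k)$ has a central $\Z_p$-section.
\end{lem}
\begin{proof} This is done in \S\ref{s:pencil}. \end{proof}

Conversely, a central section can be mixed with $\theta_p$ in uncountably many ways, while Lemma \ref{points} imposes only countably many conditions.

\begin{lem}\label{pencil}
Let $K_0$ be a Kummer-faithful Galois extension of $k$. Let $\eta\colon G_{K_0}\to\Z_p$ be a homomorphism which is invariant under conjugation by $G_k$, and suppose that $\eta$ and $\theta_p|_{G_{K_0}}$ are linearly independent. For $a\in\Z_p$ let $K(a)$ be the fixed field of the kernel of $\theta_p-a\eta$ on $G_{K_0}$. Then $K(a)$ is Galois over $k$, and it is Kummer-faithful for all but countably many $a$.
\end{lem}
\begin{proof} This is done in \S\ref{s:pencil}. \end{proof}

\begin{ex}
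If $k$ has a complex place, then $\Hom(G_k,\Z_p)$ has rank at least two, and we may take $K_0=k$. Two distinct Kummer-faithful fields $K(a)$ and $K(b)$ then form a counterexample consisting of $\Z_p$-extensions of $k$.
\end{ex}

The hypothesis on CM subfields cannot be weakened.

\begin{lem}\label{cm}
If $k$ has a CM subfield, then there are Kummer-faithful Galois extensions $K$ and $K'$ of $k$ such that $\Gal(K/k)$ has no central $\Z_\ell$-section for any $\ell$, and $KK'$ is not Kummer-faithful.
\end{lem}
\begin{proof} This is done in \S\ref{s:cm}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Gal(K/k)$ has a central $\Z_p$-section. This gives a Galois subextension $K_0/k$ of $K/k$ and a $G_k$-invariant surjection $\eta\colon G_{K_0}\to\Z_p$ which vanishes on $G_K$. Since $K$ is Kummer-faithful, so is $K_0$, and $\theta_p$ does not vanish on $G_K$. Thus $\eta$ and $\theta_p$ are independent on $G_{K_0}$, and Lemma \ref{pencil} provides a Kummer-faithful Galois extension $K'=K(a)$. On $G_K\cap G_{K'}$ we have $\theta_p=a\eta=0$, so $KK'$ is not Kummer-faithful. Hence the first condition implies the second for every $k$.

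Now suppose that $k$ has no CM subfield, that $K'/k$ is Galois and Kummer-faithful, and that $KK'$ is not Kummer-faithful. By Lemma \ref{det}, some $\theta_p$ vanishes on $G_{KK'}$. It does not vanish on $G_{K'}$, so Lemma \ref{section} gives a central $\Z_p$-section of $\Gal(K/k)$. The last assertion of the theorem is Lemma \ref{cm}.
\end{proof}

For the second theorem we remove the factors of the compositum one at a time.

\begin{lem}\label{cocycle}
Let $K/k$ be a Kummer-faithful Galois extension, let $A$ be a semi-abelian variety over $k$, and let $M$ be a closed normal subgroup of $G_k$. A class in $H^1(G_k,V_p(A))$ which is trivial on $M\cap G_K$ is trivial on $M$.
\end{lem}
\begin{proof} This is done in \S\ref{s:cocycle}. \end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $x\in\bigcap_mp^mA(L)$. After replacing $k$ by a finite extension $k'$ and each $K_i$ by $K_ik'$, and enlarging $L$, we may assume that $A$ and $x$ are defined over $k$ and that $L=K_1\cdots K_n$. The sets $\{y\in A(L): p^my=x\}$ are finite and non-empty. Hence there are points $y_m\in A(L)$ with $y_0=x$ and $py_{m+1}=y_m$. The cocycle
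$$c(g)=(gy_m-y_m)_m\in T_p(A)$$
vanishes on $G_{K_1}\cap\dots\cap G_{K_n}$. Apply Lemma \ref{cocycle} with $K=K_j$ and $M=G_{K_1}\cap\dots\cap G_{K_{j-1}}$ for $j=n,\dots,1$, the empty intersection being $G_k$. We find that $c(g)=(g-1)v$ for some $v\in V_p(A)$ and all $g\in G_k$.

Choose $r$ such that $p^rv=(t_m)_m$ lies in $T_p(A)$. Then $p^ry_m-t_m\in A(k)$ and $p^m(p^ry_m-t_m)=p^rx$. So $p^rx\in\bigcap_mp^mA(k)$. As $A(k)$ is free modulo torsion (see \S\ref{s:prelim}), the point $x$ has finite order.
\end{proof}

\section{Proof of Lemmas}

\subsection{Preliminaries}\label{s:prelim}

Subfields and finite extensions of a Kummer-faithful field are Kummer-faithful, directly from the definition. If $A$ is semi-abelian over $L$, then $V_p(A)^{G_L}\ne0$ if and only if $A(L)[p^\infty]$ is infinite, and in that case $A(L)$ contains a copy of $\Q_p/\Z_p$. Therefore:
\begin{equation}\label{noinv}
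\text{if $L$ is Kummer-faithful, then $V_p(A)^U=0$ for every open $U\subset G_L$.}
\end{equation}

Let $A$ be an extension of an abelian variety $B$ by a torus $T$ over the number field $k$. The multiplicative group of a number field is the product of a finite group and a free abelian group, so $T(k)$ has a free subgroup of finite index. The group $B(k)$ is finitely generated. It follows that $A(k)$ has a free subgroup of finite index, and is thus the direct sum of a finite group and a free group. In particular, number fields are Kummer-faithful.

\subsection{Class Field Theory}

Let $F$ be a number field and let $f\colon G_F\to\Qbar_p$ be an additive homomorphism. Its composition with the reciprocity map is given on $(\mathcal O_F\otimes\Z_p)^\times$ by
$$u\longmapsto\sum_{\tau\colon F\to\Qbar_p}n(\tau)\log\tau(u)$$
for a unique function $n$ with values in $\Qbar_p$. We call $n$ the \emph{type} of $f$. The reciprocity map is normalized so that the logarithm of the cyclotomic character has constant type $1$. We use four standard facts.

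\begin{enumerate}
\item[(T1)] A homomorphism is determined by its type, and a function $n$ is a type if and only if the above sum vanishes on $\mathcal O_F^\times$. Restriction to a finite extension of $F$ pulls the type back. These statements follow from global class field theory and the finiteness of the class group.
\item[(T2)] Let $A$ be $\Gm$ or an abelian variety over $F$. Then $V_p(A)$ is Hodge--Tate with weights in $\{0,1\}$, see \cite{Fon}. By Tate's theorem on Hodge--Tate characters \cite[Chapter III]{Ser}, if a character $\varphi$ is a subrepresentation of $V_p(A)\otimes\Qbar_p$, then the type of $\log\varphi$ has values in $\{0,1\}$. Likewise, $\log\det W$ has an integer-valued type for every subrepresentation $W$ of $V_p(A)$.
\item[(T3)] If $F$ has no CM subfield, then every integer-valued type is constant. This is the Artin--Weil description of the infinity types of algebraic Hecke characters \cite{Wei}, \cite[Chapter II]{Ser}.
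\item[(T4)] Let $E$ be a CM field and let $\Phi\subset\Hom(E,\Qbar_p)$ contain exactly one embedding from each complex conjugate pair. Then the characteristic function of $\Phi$ is a type. On an open subgroup of $G_E$ the corresponding homomorphism equals $\log\varphi$, where $\varphi$ is a character occurring in $V_p(A)\otimes\Qbar_p$ and $A$ is an abelian variety with complex multiplication of the reflex type. This follows from the main theorem of complex multiplication, see \cite[\S7]{ST}.
\end{enumerate}

\subsection{Reduction to Torsion Points}\label{s:points}

\begin{proof}[Proof of Lemma \ref{points}]
One direction is (\ref{noinv}). For the other, let $x$ be a non-zero element of $A(L)_{\rm div}$, with $L/K$ finite and $A$ semi-abelian. Enlarging $L$, we may assume that $L=Kk'$, where $k'/k$ is finite and Galois, $A$ and $x$ are defined over $k'$, and the toric part of $A$ splits over $k'$.

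Suppose that $A(L)[p^\infty]$ is finite for every $p$. Fix $p$ and let $p^e$ kill this group. Given $m$, choose $y\in A(L)$ with $p^{m+e}y=x$. For $g\in\Gal(L/k')$ we have $gy-y\in A(L)[p^\infty]$, so $p^ey\in A(k')$. Thus $x\in p^mA(k')$ for all $p$ and $m$. This gives $x\in A(k')_{\rm div}=0$, a contradiction.

So $A(L)[p^\infty]$ is infinite for some $p$. The same then holds for $\Gm$ or for the abelian quotient of $A$.
\end{proof}

\subsection{Descent to the Base Field}\label{s:det}

\begin{proof}[Proof of Lemma \ref{det}]
Take $p$, $k'$ and $A$ from Lemma \ref{points}, and put $W=V_p(A)^{G_{Kk'}}$. Since $G_{Kk'}$ is normal in $G_k$, the space $W$ is a non-zero representation of $G_{k'}$. Let $\psi\colon G_k\to\Z_p^\times$ be the composition of $\det W$ with the transfer $G_k\to G_{k'}^{\rm ab}$. Then
\begin{equation}\label{transfer}
\psi|_{G_{k'}}=\prod_{s\in\Gal(k'/k)}(\det W)^s.
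\end{equation}
Each factor is trivial on $G_{Kk'}$. So $\log\psi$ vanishes on an open subgroup of $G_K$, and hence on $G_K$.

Let $v\nmid p$ be a prime of $k$ which splits completely in $k'$ and above which $A$ has good reduction. By (\ref{transfer}), the value of $\psi$ at a Frobenius element of $v$ is a non-empty product of Frobenius eigenvalues on $V_p(A)$. By Weil's theorem, it is an algebraic number all of whose complex absolute values exceed $1$. Therefore $\psi$ has infinite order, and $\log\psi$ cuts out a $\Z_p$-extension of $k$ contained in $K$.

By (\ref{transfer}) and (T2), the type of $\log\psi$ is integer-valued. If $k$ has no CM subfield, it is constant by (T3). Then $\log\psi$ is a non-zero multiple of $\theta_p$ by (T1).
\end{proof}

\subsection{On Central Sections}\label{s:pencil}

\begin{proof}[Proof of Lemma \ref{section}]
The image of $G_{K'}$ in $\Gal(K/k)$ is a closed normal subgroup, isomorphic to $G_{K'}/G_{KK'}$. The map $\theta_p$ sends it onto $\theta_p(G_{K'})\simeq\Z_p$. This map is invariant under conjugation by $G_k$. Hence its kernel is normal in $\Gal(K/k)$, and the quotient of $\Gal(K/k)$ by that kernel has a central subgroup isomorphic to $\Z_p$.
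\end{proof}

\begin{proof}[Proof of Lemma \ref{pencil}]
The field $K(a)$ is Galois over $k$ because $\theta_p-a\eta$ is $G_k$-invariant. There are only countably many triples $(\ell,k',A)$ as in Lemma \ref{points}, with $\ell$ denoting the prime. It suffices to show that each triple excludes only finitely many $a$.

Fix a triple and put
$$V=V_\ell(A),\qquad U=G_{K_0k'},\qquad U_a=G_{K(a)k'}=U\cap\ker(\theta_p-a\eta).$$
The map $(\theta_p,\eta)\colon U\to\Z_p^2$ has open image. Hence $U_aU_b$ is open in $U$ whenever $a\ne b$.

For every $a$ with $V^{U_a}\ne0$ choose an irreducible $U$-subrepresentation $W_a\subset V^{U_a}$. If $W_a\simeq W_b$ with $a\ne b$, then the open subgroup $U_aU_b$ acts trivially on $W_a$. This contradicts (\ref{noinv}) for the field $K_0k'$. So the $W_a$ are pairwise non-isomorphic, and there are at most $\dim V$ of them.
\end{proof}

\subsection{Base Fields with a CM Subfield}\label{s:cm}

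\begin{proof}[Proof of Lemma \ref{cm}]
Let $k_0\subset k$ be a CM field, and let $F$ be a cyclic cubic extension of $\Q$ not contained in $k$. Then $E=k_0F$ is a CM field. Put $k'=kF$ and let $s$ generate $\Gal(k'/k)\simeq\Gal(E/k_0)$. Choose a prime $p$ which splits completely in the Galois closure of $E$.

Define $\Phi\subset\Hom(E,\Q_p)$ as follows. For each conjugate pair $\{\tau,\bar\tau\}$ of embeddings of $k_0$, include one of the three extensions of $\tau$ and the complex conjugates of the other two. Let $f\colon G_{k'}\to\Q_p$ be the restriction of the homomorphism given by (T4), and put
$$f_1=\tfrac13\,(f+f^s+f^{s^2}),\qquad f_0=f-f_1.$$
The transfer extends $f_1$ to $G_k$, and the type of this extension takes exactly the two values $1/3$ and $2/3$. Let $K'$ be the $\Z_p$-extension of $k$ which it cuts out. Let $K$ be the extension of $k'$ cut out by the three conjugates of $f_0$. It is Galois over $k$.

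The group $Z=\Gal(K/k')$ is a finitely generated $\Z_p$-module killed by $1+s+s^2$. A subquotient of $Z$ on which $s$ acts trivially is killed by $3$, and so is finite. As $Z$ is open in $\Gal(K/k)$, the latter group has no central $\Z_\ell$-section for any $\ell$. In particular it has no quotient $\Z_\ell$, and $K$ is Kummer-faithful by Lemma \ref{det}.

Suppose that $K'$ is not Kummer-faithful. Lemma \ref{points} gives a non-zero subrepresentation $W\subset V_\ell(A)$ of some $G_{k''}$ on which the action factors through $\Gal(K'k''/k'')\simeq\Z_p$. Choose a character $\chi$ contained in $W\otimes\Qbar_\ell$. If $\ell\ne p$, then $\chi$ has finite order. If $\ell=p$, then $\log\chi=af_1$ for some $a\in\Qbar_p$. By (T2), both $a/3$ and $2a/3$ lie in $\{0,1\}$, so $a=0$ and again $\chi$ has finite order. This contradicts (\ref{noinv}) for the number field $k''$. Hence $K'$ is Kummer-faithful.

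Finally, $f=f_0+f_1$ vanishes on $G_{KK'}$. So the character $\varphi$ of (T4) is trivial on an open subgroup of $G_{KK'}$. By (\ref{noinv}), the field $KK'$ is not Kummer-faithful.
\end{proof}

\subsection{Restriction of Kummer Classes}\label{s:cocycle}

\begin{proof}[Proof of Lemma \ref{cocycle}]
Write $V=V_p(A)$ and $N=G_K$. Let $T$ and $B$ be the toric part and the abelian quotient of $A$. The representation $V_p(T)$ of $G_k$ is semisimple, being a twist of a representation with finite image. The representation $V_p(B)$ is semisimple by Faltings' theorem \cite{Fal}. Both remain semisimple on the normal subgroup $N$, and neither has non-zero $N$-invariants, by (\ref{noinv}). So the trivial representation of $N$ is not a composition factor of $V$.

Let $R$ be the image of the group algebra $\Q_p[N]$ in $\End(V)$. Since $V$ is a faithful module over the finite-dimensional algebra $R$, every simple $R$-module is a composition factor of $V$. The image of the augmentation ideal must therefore be all of $R$. Thus there are finitely many $a_i\in\Q_p$ and $n_i\in N$ with
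\begin{equation}\label{one}
\sum_ia_i(n_i-1)=1\quad\text{on }V.
\end{equation}

Represent the given class by a cocycle $c$ which vanishes on $M\cap N$. For $m\in M$ and $n\in N$ we have $nm=mnh$ with $h\in M\cap N$, so $c(nm)=c(mn)$. Expanding both sides gives
$$(n-1)c(m)=(m-1)c(n).$$
Together with (\ref{one}) this yields $c(m)=(m-1)\sum_ia_ic(n_i)$ for all $m\in M$.
\end{proof}

\section{Proof of Corollaries}

\begin{proof}[Proof of Corollary \ref{lie}]
Put $E=\Q(\mu_5)$ and let $\delta$ generate $\Gal(E/\Q)$, so that $\delta^2$ is complex conjugation. The real units have finite index in $\mathcal O_E^\times$. By (T1), every function on the four embeddings of $E$ which is odd under $\delta^2$ is a type. Consequently, the homomorphisms $G_E\to\Q_p$ on which $\delta^2$ acts as $-1$ cut out a Galois extension $K_0$ of $\Q$ with
$$Z=\Gal(K_0/E)\simeq\Z_p^2,$$
and $\delta$ acts on $Z$ with characteristic polynomial $X^2+1$. In particular, it acts with determinant $1$. The field $K_0$ is unramified outside $S=\{5,p,\infty\}$. Write $\Gamma=\Gal(K_0/\Q)$.

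Let $\beta_0$ generate $H^2(Z,\Z_p)=\Hom(\bigwedge^2Z,\Z_p)$, and let $\beta\in H^2(\Gamma,\Z_p)$ be its corestriction. As $\delta$ fixes $\beta_0$, the restriction of $\beta$ to $Z$ is $4\beta_0$.

Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$. The modules $H^i(G_S,\Z_p)$ are finitely generated, and their ranks satisfy $h^0-h^1+h^2=0$ by Tate's global Euler characteristic formula \cite[Chapter VIII]{NSW}. We have $h^0=1$, and $h^1=1$ by the Kronecker--Weber theorem. So $H^2(G_S,\Z_p)$ is finite, say of order $m$. Let
$$1\to\Z_p\to\widetilde\Gamma\to\Gamma\to1$$
be the central extension with class $m\beta$. This class inflates to zero on $G_S$, so the map $G_S\to\Gamma$ lifts to a homomorphism $\rho\colon G_S\to\widetilde\Gamma$.

We claim that the image $\Gamma_\rho$ of \emph{any} such lift has dimension three and has no quotient $\Z_\ell$. The commutator of lifts of two basis vectors of $Z$ is $\pm4m$ times a generator of the central subgroup $\Z_p$. So the closed commutator subgroup of $\Gamma_\rho$ contains an open subgroup of this $\Z_p$, and the dimension is three. It also follows that a homomorphism $\Gamma_\rho\to\Z_\ell$ factors through $\Gamma$. It vanishes on $Z$, because $\delta^2$ acts there as $-1$. As $Z$ is open in $\Gamma$, the homomorphism is zero. This proves the claim, and by Lemma \ref{det} the fixed field of $\ker\rho$ is Kummer-faithful.

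Regard $\theta_p$ as a homomorphism from $G_S$ to the central subgroup $\Z_p$ of $\widetilde\Gamma$. Then $\rho'=\rho\cdot\theta_p$ is another lift. Let $K$ and $K'$ be the fixed fields of $\ker\rho$ and $\ker\rho'$. Both are Kummer-faithful, and $\theta_p$ vanishes on $\ker\rho\cap\ker\rho'$. This proves the first assertion. The second follows because Kummer-faithfulness passes to finite extensions and to subfields.

For the last assertion, let $K/\Q$ be a Kummer-faithful $p$-adic Lie extension of dimension at most two which is part of a counterexample. By Theorem \ref{main}, some quotient $Q$ of $\Gal(K/\Q)$ has a central subgroup $C\simeq\Z_p$. The group $Q/C$ has dimension at most one, so it has an open procyclic subgroup, whose preimage in $Q$ is abelian. Thus $Q$ has an open normal subgroup $U\simeq\Z_p^d$. The transfer $Q\to U$ is the $[Q:U]$-th power map on $C\cap U$, so it is non-trivial. Hence $K$ contains the unique $\Z_p$-extension of $\Q$, which is the cyclotomic one. This is a contradiction.
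\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
A product of finite cyclic $p$-groups of unbounded orders contains a copy of $\Z_p$, generated by any element of infinite order. Dividing the factors into $d$ families of unbounded orders, we see that it contains $\Z_p^d$ for every $d$. By Dirichlet's theorem, this applies to the $p$-primary part of $\prod_\ell(\Z/\ell\Z)^\times$, even when finitely many primes $\ell$ are omitted.

Let $\mathcal G_p$ be the $p$-primary part of $\Gal(k^{\rm ab}/k)$. By (T1), the rank $r=r_p$ of $\Hom(\mathcal G_p,\Z_p)$ is finite. So we can write
$$\mathcal G_p=\Z_p^{r}\times T_p,\qquad\Hom(T_p,\Z_p)=0.$$
The group $\Gal(k^{\rm ab}/k)$ surjects onto the product of the groups $(\Z/\ell\Z)^\times$ over all $\ell$ unramified in $k$. Lifting a copy of $\Z_p^{2r}$ from this product to $\mathcal G_p$ and intersecting it with $T_p$, we obtain an injection $\iota_p\colon\Z_p^r\to T_p$. Put
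$$N=\prod_p\bigl(\Z_p^{r_p}\times0\bigr),\qquad N'=\prod_p\bigl\{(z,\iota_p(z)):z\in\Z_p^{r_p}\bigr\}.$$
Then $N\cap N'=0$, so the fixed fields of $N$ and $N'$ have compositum $k^{\rm ab}$. Each has Galois group isomorphic to $\prod_pT_p$ over $k$, and so is Kummer-faithful by Lemma \ref{det}.

Now let $A$ be a non-zero abelian variety over $\Q$. By a theorem of Serre \cite[Th\'eor\`eme 3]{Wint}, there is an $e\ge1$ such that $\Gal(\Q(A_{\rm tors})/\Q)$ contains the group $C=(\widehat\Z^\times)^e$, acting on $A_{\rm tors}$ by homotheties. This subgroup is central. The Weil pairing shows that $\Q(A_{\rm tors})$ contains all roots of unity and that $u\in C$ acts on them by $u^2$.

For each $p$ choose $z_p\in(\Z_p^\times)^e$ and $t_p\in\prod_{\ell\ne p}(\Z_\ell^\times)^e$, each generating a closed subgroup isomorphic to $\Z_p$. Let $N$ and $N'$ be the closed subgroups of $C$ generated by all $z_p$ and by all $z_pt_p$, respectively. Comparing $p$-primary parts, we find that $N\cap N'$ is trivial. Every $\theta_p$ is non-trivial on both groups. Their fixed fields are therefore Galois over $\Q$, Kummer-faithful by Lemma \ref{det}, and have compositum $\Q(A_{\rm tors})$.
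\end{proof}

\begin{proof}[Proof of Corollary \ref{safe}]
A central $\Z_\ell$-section is a quotient of a closed subgroup of a Sylow $\ell$-subgroup, so none exists in the first case. In the second case it would force $\ell=p$ and give a quotient of the Lie algebra with non-zero centre, which is impossible. In particular, $\Gal(K/k)$ has no quotient $\Z_\ell$. So $K$ is Kummer-faithful by Lemma \ref{det}, and Theorem \ref{main} applies.
\end{proof}

\end{document}
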